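# Erasing weak bond disorder in the FK-Ising model: a short proof of Mahfouf's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahfouf proved that the planar FK-Ising model in a box of size $n$ keeps its critical crossing estimates and its $\mathrm{SLE}_{16/3}$ limit under self-dual Gaussian bond disorder of size about $n^{-1/3}$. We give a short proof that works for any independent self-dual disorder of size $n^{-1/4-\alpha}$. For the crossing estimate we use only monotonicity, duality, a moment inequality for independent signs, and classical facts about the homogeneous model.

## 1. Introduction

### 1.1 The model

Let $E$ be a finite set of edges of $\mathbb Z^2$, and let $\partial E$ be the set of vertices meeting both $E$ and its complement. A boundary condition $\xi$ is a partition of $\partial E$. For $s\in\{\pm1\}^E$, call $e$ open if $s_e=1$, and let $\mathrm{cl}^\xi(s)$ be the number of open clusters after wiring by $\xi$. The FK-Ising measure with *field* $h\in\mathbb R^E$ is
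$$\phi^\xi_{E,h}(s)\ \propto\ 2^{\mathrm{cl}^\xi(s)}\prod_{e\in E}\big(2^{1/4}e^{h_e}\big)^{s_e}.$$
Its edge parameters satisfy $p_e/(1-p_e)=\sqrt2\,e^{2h_e}$. The critical model is $h=0$, and planar duality sends $(s,h)$ to $(-s,-h)$. We write $\xi=0$ for free and $\xi=1$ for wired boundary conditions, and drop $E,\xi$ when they are fixed.

Distances are in the sup norm, and edges are identified with their midpoints. Let $\Lambda_n=[-n,n]^2$, and let $B_r(e)$ be the set of edges at distance less than $r$ from $e$. Let $A_n$ be the edge set of the annulus $\{n/2\le|x|\le n\}$. In an annulus, $\mathrm{Circ}$ is the event that an open circuit surrounds the hole.

An *$\eta$-disorder* is a random field whose coordinates are independent, symmetric, and at most $\eta$ in absolute value. We write $\mathbf P,\mathbf E$ for probability and expectation over the field.

Mahfouf's model has $p_e=1-\tan(\theta_e/2)$ with $\theta_e=\pi/4+tN_e$, where the $N_e$ are independent standard Gaussians. Equivalently,
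$$h_e=\frac12\log\frac{\sin(\pi/8-tN_e/2)}{\sin(\pi/8+tN_e/2)},\tag{1}$$
which is an odd function of $N_e$.

### 1.2 Previous results

Crossing estimates at criticality are due to Duminil-Copin, Hongler and Nolin [DHN]. Convergence of the critical interface to $\mathrm{SLE}_{16/3}$ is proved in [S, KS, CDHKS]. For a constant field, the crossing estimates persist only in a window of order $1/n$ [DGP]. Mahfouf's main result is that random fields can be much larger.

**Theorem** (Mahfouf [M, Theorems 1.5 and 1.6]). *In the model (1):*

1. *There are $c_1,c_2,c_3>0$ such that $\mathbf P[\phi^0_{A_n,h}(\mathrm{Circ})>c_1]\ge1-c_2n^{-4}$ whenever $0\le t\le c_3(n\log^{1/2}n)^{-1/3}$.*
2. *If $t=n^{-1/3-\alpha}$ with $\alpha>0$, then almost surely the Dobrushin interfaces at mesh $\asymp1/n$ converge in law to $\mathrm{SLE}_{16/3}$.*

His proof deforms an s-embedding by a stochastic differential equation. It relies on fermion bounds and crossing estimates for general s-embeddings.

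Avérous and Mahfouf [AM] treat crossings for cluster weights $1<q\le4$ without embeddings. They deform the environment continuously and use the near-critical theory of [DM]. For $q=2$ they reach disorder of size $n^{-1/3}\log^{-2}n$.

A recent preprint [OAI] obtains $\mathrm{SLE}_{16/3}$ in Jordan domains for two-valued disorder of small *fixed* strength, using a renormalization construction from a companion manuscript. That disorder is far stronger than ours. The convergence there is in probability and has no rate, so it gives neither the bound in (1) of the theorem nor the almost sure statement in (2).

### 1.3 Results

Fix $0<\alpha\le1/10$. Throughout, $n$ is large in terms of $\alpha$, and
$$\eta=n^{-1/4-\alpha}.$$

**Theorem 1 (crossings).** *There is an absolute constant $c_0>0$ such that every $\eta$-disorder $h$ satisfies*
$$\mathbf P\big[\phi^0_{A_n,h}(\mathrm{Circ})>c_0\big]\ge1-e^{-\log^2n}.$$

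**Theorem 2 (interfaces).** *Let $\Omega$ be a bounded simply connected domain with distinct prime ends $\mathsf a,\mathsf b$. Let $(\Omega_n,\mathsf a_n,\mathsf b_n)$ be Dobrushin domains of mesh $\delta_n\asymp1/n$, contained in $\delta_n\Lambda_n$ and converging to $(\Omega,\mathsf a,\mathsf b)$ in the Carathéodory sense. Give each $\Omega_n$ an $\eta$-disorder, with any dependence between different $n$. Then almost surely the law of the interface converges to chordal $\mathrm{SLE}_{16/3}$.*

As usual for rough domains, curves are mapped to the disc by convergent uniformizing maps and compared uniformly up to reparametrization. Under the usual assumptions on the marked points [CDHKS, Ka], the same proof gives convergence of the curves in the plane.

**These theorems contain Mahfouf's.** Let $t\le n^{-1/4-2\alpha}$, and replace $N_e$ by $N_e\mathbf 1\{|N_e|\le\log^2n\}$. This changes the field in $\Lambda_n$ with probability at most $e^{-\log^2n}$, and it makes the field (1) an $\eta$-disorder. Taking $\alpha=1/40$ covers both of his ranges of $t$. Small $n$ are absorbed into $c_2$.

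Both theorems come from the following statement, which says that disorder in the bulk can be erased.

**Theorem 3 (erasure).** *Let $S\subset E$ be sets of edges of $\Lambda_n$, with any boundary condition on $E$. Let $d_e$ be the distance from $e\in S$ to the nearest edge not in $S$. Assume that*
$$B_{n^{3/4}}(e)\subset E\ \text{ for all }e\in S,\qquad\sum_{e\in S}\frac1{d_e}\le n^{1+\alpha}.\tag{2}$$
*Let $h$ be an $\eta$-disorder and $h'=h\mathbf 1_{E\setminus S}$. Then for every $F:\{\pm1\}^E\to[0,1]$,*
$$\mathbf P\big[\,|\phi_h(F)-\phi_{h'}(F)|>n^{-\alpha/3}\big]\le e^{-\log^2n}.$$

**What is new.** The main contribution is the proof. Sections 2 and 3 prove Theorems 1 and 3 without embeddings, fermionic observables, stochastic calculus, near-critical scaling theory or induction on scales. Every estimate on the disordered model is reduced to the density of one edge in a homogeneous model. Theorem 3, and the exponent $1/4$ with a superpolynomial probability bound, are by-products. Theorem 2 needs one further lemma, a maximum principle, together with the standard criterion for convergence to SLE. We do not treat the other results of [M], such as those on the energy density and on correlated disorder.

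**Borrowed ideas.** That self-duality makes the second-order effect of the disorder small is the key observation of [M, AM]. Comparing random couplings with homogeneous ones is in the spirit of [ACCN]. Bounding FKG-positive covariances by integrating over a parameter is familiar from the random field Ising model [Cha]. Lemma 7 adapts the proof of Park's comparison principle [Che, Proposition 2.11].

## 2. Inputs and two lemmas

We use the following published facts.

**(Mon) Monotonicity** [G]. The measures $\phi^\xi_{E,h}$ satisfy the FKG inequality and increase stochastically in $h$ and $\xi$. Given the edges outside $B\subset E$, the law on $B$ is $\phi^{\xi'}_{B,h}$, where $\xi'$ is the induced boundary condition.

**(RSW) Critical crossings** [DHN]. There is $c_0>0$ such that, for large $n$, the free critical measure on $\{0.6n\le|x|\le0.9n\}$ gives $\mathrm{Circ}$ probability at least $2c_0$.

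**(Ons) The homogeneous model** [On, MW, BD]. For $0<b\le1$, the full-plane measure with constant field $-b$ satisfies
$$|\phi_{\mathbb Z^2,-b}(s_e)|\le Cb\log(2/b),\qquad\phi_{\mathbb Z^2,-b}(x\leftrightarrow y)\le e^{-cb|x-y|}.$$
Through the Edwards–Sokal coupling, these are the standard consequences of Onsager's formula for the energy and of the formula $-\log\tanh\beta-2\beta$ for the inverse correlation length.

**(Mom) A moment inequality** [BBLM, Theorem 2]. Let $Z$ be a function of independent uniform signs, and let $D_eZ$ be its change when the sign indexed by $e$ is flipped. For $k\ge2$,
$$\|Z-\mathbf EZ\|_k\le C\sqrt k\,\Big\|\Big(\sum_e(D_eZ)^2\Big)^{1/2}\Big\|_k.$$

The definition of the measure gives, for any field $b$ and any $y\in\mathbb R$,
$$\frac{\partial}{\partial b_e}\phi_b(F)=\mathrm{Cov}_b(F,s_e),\qquad\phi_{b+y\mathbf 1_e}(s)=\phi_b(s)\,\frac{1+s_e\tanh y}{1+\phi_b(s_e)\tanh y}.\tag{3}$$

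Let $u(r,b)$ be the supremum of $|\phi^\xi_{E,h}(s_e)|$ over all $E\supset B_r(e)$, all $\xi$, and all fields with $|h|\le b$ on $B_r(e)$.

**Lemma 4.** $u(r,b)\le C(b+1/r)\log^2(r+2)$.

*Proof.* Let $B=B_r(e)$. By (Mon) and duality, $u(r,b)=-\phi^0_{B,-b}(s_e)$. Under $\phi_{\mathbb Z^2,-b}$, reveal the open clusters of $\partial B$. If they miss the endpoints of $e$, the unrevealed edges of $B$ have a free law, which is dominated by $\phi^0_{B,-b}$. So for $0<b\le1$ and $r\ge2$, (Ons) gives
$$u(r,b)\le|\phi_{\mathbb Z^2,-b}(s_e)|+2\phi_{\mathbb Z^2,-b}(e\leftrightarrow\partial B)\le Cb\log(2/b)+Cre^{-cbr}.$$
Since $u$ increases in $b$, we may apply this with $b+2\log r/(cr)$ in place of $b$, which gives the claim. If that number exceeds $1$, or if $r<2$, use $u\le1$. ∎

The next lemma says that a disorder of size $\eta$ acts on average like a constant field of size at most about $\eta^2$, even after its law has been reweighted. We write $\partial_f$ for the derivative in the coordinate $f$ of the field.

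**Lemma 5.** *Let $h$ be an $\eta$-disorder with deterministic moduli $|h_f|$. Let $\Psi>0$ be a smooth function of the field with $|\partial_f\log\Psi|\le L$ for all $f$. Then for every deterministic field $b$ and every increasing $F$,*
$$\phi_{b-(L+1)\eta^2}(F)\ \le\ \frac{\mathbf E[\Psi(h)\,\phi_{b+h}(F)]}{\mathbf E\,\Psi(h)}\ \le\ \phi_{b+(L+1)\eta^2}(F).$$

*Proof.* Let $\mathbf Q$ be the law of $h$ reweighted by $\Psi$. Given the other coordinates, the values $\pm|h_f|$ have $\mathbf Q$-probabilities proportional to $e^{\pm y}$ for some $|y|\le L\eta$. Since $|\tanh y|\le|y|$ and $(\log\cosh)''\le1$,
$$\mathbf Q\big[e^{\pm2h_f}\mid\text{other coordinates}\big]=\frac{\cosh(y\pm2|h_f|)}{\cosh y}\le e^{2(L+1)\eta^2}.$$

As a function of $z=e^{2h_f}$, the quantity $\phi_{b+h}(F)$ has the form $B+(A-B)z/(z+c)$ with $c>0$. Here $A$ and $B$ are the means of $F$ given $s_f=1$ and $s_f=-1$, and $A\ge B$ by FKG. This function is concave and increasing in $z$. By Jensen's inequality, replacing $h_f$ by the constant $(L+1)\eta^2$ can only increase its $\mathbf Q$-mean. Making this replacement for one edge after another gives the upper bound.

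The same quantity is convex and decreasing in $e^{-2h_f}$, which gives the lower bound. ∎

## 3. Proof of Theorems 3 and 1

Condition on the moduli $|h_e|$, so that only the signs are random. Let $\mathbf E_S$ average over the signs in $S$. Put
$$w=n^{-1-2\alpha},\qquad k=\lceil\log^2n\rceil.$$
Then $\eta^4\le w\le\eta^2$ and $n^{-3/4}\le\eta^2$.

Write $X\lesssim Y$ for $X\le C(\log n)^CY$ with $C$ absolute, and $\|\cdot\|_k$ for the norm in $L^k(\mathbf P)$. By the choice of $k$, taking a maximum over $O(n^2)$ random variables costs only a constant factor in this norm.

Steps 1–3 prove the theorem for the smoothed measures
$$\psi^\pm_h=\frac1w\int_0^w\phi_{h\pm x\mathbf 1_S}\,dx.$$
Step 4 removes the smoothing.

### Step 1. A small shift of the field barely moves any edge density

Define
$$\Delta_e(h)=\phi_{h+3\eta^2}(s_e)-\phi_{h-3\eta^2}(s_e)>0,\qquad\Delta(h)=\max_{e\in S}\Delta_e(h).$$
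We claim that
$$\|\Delta(h)\|_k\lesssim\eta^2,\qquad\|\Delta(h')\|_k\lesssim\eta^2.\tag{4}$$

Fix $e\in S$ and $f\in E$. Under $\phi_{h\pm3\eta^2}$, let $p^\pm$ be the probability that $f$ is open. Let $A^\pm$ and $B^\pm$ be the means of $s_e$ given that $f$ is open and closed, respectively. Then
$$\Delta_e=p^-\,[A^+-A^-]+(1-p^+)\,[B^+-B^-]+(p^+-p^-)\,[A^+-B^-].$$
The three square brackets are nonnegative by (Mon), and they do not depend on $h_f$. Since $\partial_fp^\pm=2p^\pm(1-p^\pm)$, their coefficients have logarithmic derivatives $2(1-p^-)$, $-2p^+$ and $2(1-p^+-p^-)$. Hence $|\partial_f\log\Delta_e|\le2$.

For $0\le j<k$, apply Lemma 5 with $\Psi=\Delta_e^j$, $F=s_e$ and $b=\pm3\eta^2$. With (2) and Lemma 4, this gives
$$\frac{\mathbf E\,\Delta_e^{j+1}}{\mathbf E\,\Delta_e^j}\le2u\big(n^{3/4},(2k+2)\eta^2\big)\lesssim\eta^2.$$
Multiplying over $j$ gives $\|\Delta_e(h)\|_k\lesssim\eta^2$. Since $h'$ is also an $\eta$-disorder, (4) follows.

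### Step 2. Concentration

Let $Z=\psi_h^\pm(F)$, and let $\mathrm{Cov}_x$ denote covariance under $\phi_{h\pm x\mathbf 1_S}$. For $e\in S$, (3) gives
$$|D_eZ|\le3\eta\,I_e,\qquad\text{where }\ I_e=\frac1w\int_0^w|\mathrm{Cov}_x(F,s_e)|\,dx.$$
The matrix $K_{ef}=\frac1w\int_0^w\mathrm{Cov}_x(s_e,s_f)\,dx$, indexed by $S$, is symmetric and has nonnegative entries by FKG. By (3), its row sums are
$$\sum_{f\in S}K_{ef}=\frac{|\phi_{h\pm w\mathbf 1_S}(s_e)-\phi_h(s_e)|}{w}\le\frac{\Delta(h)}w.$$

Let $\sigma_e(x)$ be the sign of $\mathrm{Cov}_x(F,s_e)$. By Cauchy–Schwarz and $\mathrm{Var}_xF\le1$,
$$\sum_eI_e^2=\frac1w\int_0^w\mathrm{Cov}_x\Big(F,\sum_e\sigma_e(x)I_es_e\Big)dx\le\Big(\sum_{e,f}K_{ef}I_eI_f\Big)^{1/2}\le\Big(\frac{\Delta(h)}w\sum_eI_e^2\Big)^{1/2}.$$
Thus $\sum_eI_e^2\le\Delta(h)/w$. Apply (Mom) conditionally on $h'$, and then (4), to obtain
$$\|\psi^\pm_h(F)-\mathbf E_S\psi^\pm_h(F)\|_k\lesssim\frac{\eta^2}{\sqrt w}=n^{-\alpha}.\tag{5}$$

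### Step 3. The averaged measure

Fix $h'$ and $|x|\le w$, and let $\nu=\mathbf E_S\,\phi_{h+x\mathbf 1_S}$. We show that $\nu$ is close to $\phi_{h'}$ in total variation. The density $R=\nu/\phi_{h'}$ depends only on the edges in $S$. We first bound its dependence on each of them.

Fix $e\in S$ and a configuration $s$. Put
$$b=h'+x\mathbf 1_S,\qquad g=h\mathbf 1_{S\setminus\{e\}},\qquad m=\phi_{b+g}(s_e),\qquad\tau=\tanh|h_e|.$$
Averaging the second formula of (3) over the sign of $h_e$ produces the factor $(1-\tau^2ms_e)/(1-\tau^2m^2)$. Therefore
$$\frac{\nu(s)}{\phi_b(s)}=(1-\tau^2\mu\,s_e)\,\mathbf E_S\Psi,\qquad\text{where }\ \Psi(g)=\frac{\phi_{b+g}(s)}{\phi_b(s)\,(1-\tau^2m^2)},\quad\mu=\frac{\mathbf E_S[\Psi m]}{\mathbf E_S\Psi}.$$
Since $g_e=0$, neither $\Psi$ nor $\mu$ depends on the state of $e$ in $s$. By (3),
$$|\partial_f\log\Psi|\le2+\frac{2\tau^2}{1-\tau^2}\le3.$$
Lemma 5 places $\mu$ between $\phi_{b-4\eta^2}(s_e)$ and $\phi_{b+4\eta^2}(s_e)$. As $|b|\le\eta^2$ on $S$, we get $|\mu|\le u(d_e,5\eta^2)$.

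Also $\phi_b/\phi_{h'}\propto\exp(x\sum_{f\in S}s_f)$. So flipping $s_e$ changes $\log R$ by at most $2\epsilon_e$, where
$$\epsilon_e=w+2\eta^2u(d_e,5\eta^2).$$
Set $\epsilon=0$ outside $S$. From $u\le1$, Lemma 4, and $d_e\le2n$,
$$\epsilon_e\le3\eta^2,\qquad\epsilon_e\lesssim w+\frac{\eta^2}{d_e}\lesssim\frac1{d_e}.\tag{6}$$

Let $Y=\sum_e\epsilon_es_e$. Both $Y+\log R$ and $Y-\log R$ are increasing. By FKG, $\nu$ therefore lies stochastically between $\phi_{h'-\epsilon}$ and $\phi_{h'+\epsilon}$, as does $\phi_{h'}$. Writing $\log R=\frac12(Y+\log R)-\frac12(Y-\log R)$ and using $\phi_{h'}(\log R)\le0$, we bound the relative entropy:
$$\nu(\log R)\le(\nu-\phi_{h'})(\log R)\le(\phi_{h'+\epsilon}-\phi_{h'-\epsilon})(Y)=\sum_{e\in S}\epsilon_e\Gamma_e,$$
where $\Gamma_e=\phi_{h'+\epsilon}(s_e)-\phi_{h'-\epsilon}(s_e)$.

We have two bounds on $\Gamma_e$.

- Since $\epsilon\le3\eta^2$, we have $\Gamma_e\le\Delta(h')$.
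- On $B_{d_e/2}(e)$ we have $h'=0$ and, by (6), $\epsilon\lesssim1/d_e$. So Lemma 4 gives $\Gamma_e\lesssim1/d_e$.

With (6), these give $\epsilon_e\Gamma_e\lesssim(w+\eta^2\Delta(h'))/d_e$. By Pinsker's inequality and (2),
$$\|\nu-\phi_{h'}\|_{\rm TV}^2\lesssim\big(w+\eta^2\Delta(h')\big)\,n^{1+\alpha}.$$
The right side does not depend on $x$, and by (4) its $L^k$ norm is $\lesssim wn^{1+\alpha}=n^{-\alpha}$. Averaging over $x$ and adding (5), we obtain, for every $F$ with values in $[0,1]$,
$$\|\psi^\pm_h(F)-\phi_{h'}(F)\|_k\lesssim n^{-\alpha/2}.\tag{7}$$

### Step 4. Removing the smoothing

The density of $\psi^+_h$ with respect to $\phi_h$ is an increasing function of $M=\sum_{e\in S}s_e$. Also, $\phi_h$ dominates $\psi^-_h$. Hence
$$\|\psi^+_h-\phi_h\|_{\rm TV}=\max_j\,(\psi_h^+-\phi_h)(M\ge j)\le\max_j\,(\psi^+_h-\psi^-_h)(M\ge j).$$
There are $O(n^2)$ events $\{M\ge j\}$. By (7), the right side has $L^k$ norm $\lesssim n^{-\alpha/2}$. Using (7) once more,
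$$\|\phi_h(F)-\phi_{h'}(F)\|_k\lesssim n^{-\alpha/2}.$$
Markov's inequality for the $k$-th moment proves Theorem 3. ∎

### Proof of Theorem 1

Take $E=A_n$ with free boundary conditions, and let $S$ be the edge set of $\{0.6n\le|x|\le0.9n\}$. Then $\sum_{e\in S}1/d_e=O(n\log n)$, so (2) holds. Since $h'=0$ on $S$, (Mon) and (RSW) give $\phi_{h'}(\mathrm{Circ})\ge2c_0$. Apply Theorem 3 to $F=\mathbf 1_{\mathrm{Circ}}$. ∎

## 4. Interfaces

A Dobrushin domain is a simply connected polygon bounded by a primal path (the wired arc), a dual path (the free arc), and two marked corners $\mathsf a,\mathsf b$. A *corner* is a segment $vu$ joining a primal vertex $v$ to an adjacent dual vertex $u$. The set $E$ consists of the primal edges inside the polygon. The interface $\gamma$ runs from $\mathsf a$ to $\mathsf b$ and crosses corners with the primal vertex on its left.

### 4.1 Reduction to a deterministic statement

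Theorem 3 erases all the disorder except a thin layer along the boundary. The following proposition shows that such a layer is harmless.

**Proposition 6.** *Let the domains be as in Theorem 2. Let $g_n$ be deterministic fields on $\mathbb Z^2$, with $|g_n|\le1$, satisfying the following.*

- *(a) On each compact subset of $\Omega$, the rescaled field $g_n$ vanishes for large $n$.*
- *(b) There is $r_0$ such that, for large $n$ and all integers $r_0\le r\le n$, the free measure with field $g_n$ on any translate of $A_r$ gives $\mathrm{Circ}$ probability at least $c_0$. The same holds for the dual model.*

*Then the interfaces converge in law to $\mathrm{SLE}_{16/3}$.*

*Proof of Theorem 2 from Proposition 6.* Work in lattice units, and tile the plane by squares of side $\ell=n^{1-\alpha/2}$. Let $S$ consist of the edges of those squares in which every edge satisfies $B_{n^{3/4}}(e)\subset E$. Then
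$$\sum_{e\in S}1/d_e\le C(n/\ell)^2\,\ell\log\ell\le n^{1+\alpha},$$
so (2) holds. Let $g_n=h\mathbf 1_{E\setminus S}$, extended by zero. It satisfies (a).

For (b), only $O(n^3)$ annuli meet the support of $g_n$. If $r\le n^{1/8}$, the sum of $|g_n|$ over the annulus is $O(n^{-\alpha})$, so (b) follows from (RSW). If $r>n^{1/8}$, Theorem 1 at scale $r$ shows that a given annulus fails with probability at most $e^{-\log^2n/64}$. The same applies to the dual model. By Borel–Cantelli, (b) holds almost surely. So almost surely the interfaces under $\phi_{g_n}$ converge.

Choose a countable convergence-determining family of continuous functions $F_j$ from the space of curves to $[0,1]$. By Theorem 3 and Borel–Cantelli, almost surely $\phi_h(F_j(\gamma))-\phi_{g_n}(F_j(\gamma))\to0$ for every $j$. ∎

### 4.2 A maximum principle for arbitrary weights

Fix a Dobrushin domain and any field $h$. Smirnov's observable [S] at a corner $c$ is
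$$X(c)=\phi_h\big[\mathbf 1_{c\in\gamma}\,e^{-iW(c)/2}\big],$$
where $W(c)$ is the total rotation of $\gamma$ from $\mathsf a$ to $c$.

Consider an edge $e=vv'$ with dual edge $uu'$. Label the vertices so that curves approach $e$ through $c_1=vu$ and $c_3=v'u'$, and leave through $c_2=vu'$ and $c_4=v'u$. Write $X_j=X(c_j)$, $\lambda=e^{-i\pi/4}$ and $y=e^{2h_e}$. Define $\vartheta\in(0,\pi/2)$ by $\tan(\vartheta/2)=y/(y+\sqrt2)$. The usual local relations are
$$X_2=\lambda\cos\vartheta\,X_1+\bar\lambda\sin\vartheta\,X_3,\qquad X_4=\bar\lambda\sin\vartheta\,X_1+\lambda\cos\vartheta\,X_3.\tag{8}$$

To check them, recall that a configuration has weight proportional to $\sqrt2^{\,\#\text{loops}}\prod_{f\text{ open}}e^{2h_f}$. Pair the configurations that differ only at $e$. By symmetry, suppose that $\gamma$ first approaches $e$ through $c_1$. The contribution of the pair to $(X_1,\dots,X_4)$ is proportional to
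$$\big(\sqrt2+y,\ \lambda(\sqrt2+y),\ \lambda^2y,\ \bar\lambda y\big)\quad\text{or}\quad\big(1+\sqrt2y,\ \lambda,\ \bar\lambda^2,\ \bar\lambda(1+\sqrt2y)\big),$$
according as $\gamma$ visits $e$ twice when $e$ is open or when $e$ is closed. Both vectors satisfy (8). At an edge crossing the free arc we simply have $X_2=\lambda X_1$. At an edge of the wired arc, $X_4=\bar\lambda X_1$.

The map (8) is unitary, so there is a function $H$ on primal and dual vertices with
$$H(v)-H(u)=|X(vu)|^2.$$
It is constant on each arc. Since $|X(\mathsf a)|=1$, we may take $H=0$ on the free arc and $H=1$ on the wired arc.

For $P\subset E$, let $\tilde\phi$ be $\phi_h$ conditioned on all edges of $P$ being open, and define $\tilde X,\tilde H$ from $\tilde\phi$. Then $\tilde X$ satisfies (8) with the same $\vartheta$ off $P$, and with $\vartheta=\pi/2$ on $P$. In particular, $\tilde H(v)=\tilde H(v')$ for $vv'\in P$.

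**Lemma 7.** $H\le\tilde H$.

*Proof.* At each edge define the real numbers $Q_v=\bar\lambda X_2\overline{X_1}$ and $Q_u=\lambda X_4\overline{X_1}$, and define $\tilde Q_v,\tilde Q_u$ likewise. Around any vertex $x$ not on the two arcs, the product of the four numbers $Q_x$ is $-\prod_{c\ni x}|X(c)|^2$, because $\lambda^4=-1$. So they are not all positive. The same holds for $\tilde Q_x$.

Move the $X_1$ terms in (8) to the left and take squared moduli. This gives
$$\begin{aligned}2\cos\vartheta\;Q_v&=\sin^2\vartheta\,[H(v)-H(v')]+\cos^2\vartheta\,[2H(v)-H(u)-H(u')],\\-2\sin\vartheta\;Q_u&=\cos^2\vartheta\,[H(u)-H(u')]+\sin^2\vartheta\,[2H(u)-H(v)-H(v')].\end{aligned}\tag{9}$$

Call a corner *null* if $X$ and $\tilde X$ both vanish there. Take $\kappa>1$ such that $|X|^2\ne\kappa|\tilde X|^2$ at every non-null corner. This excludes only finitely many values, so it suffices to show that $G=H-\kappa\tilde H$ is nonpositive. That holds on the arcs. We show that at any maximum point of $G$ off the arcs, all four corners are null. The maximum then propagates to the arcs, which proves the lemma.

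*Suppose the maximum point is a primal vertex $v$.* Then $|X|^2>\kappa|\tilde X|^2$ at each of its non-null corners. Take an edge at $v$ for which $c_1$ or $c_2$ is non-null. We claim that $Q_v>0$.

- If the edge crosses the free arc, then $Q_v=|X_1|^2=|X_2|^2>0$.
- If it lies in $P$, then $\tilde H(v)=\tilde H(v')$, so $H(v)\ge H(v')$. Now (9) gives $Q_v>0$.
- Otherwise (9) holds for both observables with the same $\vartheta$, and maximality gives $Q_v>\kappa\tilde Q_v$. Since also $|Q_v|\ge\kappa|\tilde Q_v|$, we get $Q_v>0$.

In particular, both $c_1$ and $c_2$ are non-null. Going around $v$, a single non-null corner therefore forces all four $Q_v$ to be positive, which is impossible.

*Suppose the maximum point is a dual vertex $u$.* Then $\kappa|\tilde X|^2>|X|^2$ at each of its non-null corners. Take an edge bordering $u$ for which $c_1$ or $c_4$ is non-null. If it lies in $P$ or on the wired arc, then $\tilde Q_u=|\tilde X_1|^2=|\tilde X_4|^2>0$. Otherwise (9) gives $\kappa\tilde Q_u>Q_u$, and $\kappa|\tilde Q_u|\ge|Q_u|$, so again $\tilde Q_u>0$. We reach the same contradiction. ∎

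Taking $P=E$ makes $\gamma$ deterministic and $\tilde H\in\{0,1\}$, so $H\le1$. Duality exchanges $H$ and $1-H$. Hence $0\le H\le1$.

### 4.3 Proof of Proposition 6

We use the standard criterion for convergence ([KS]; [CDHKS, §§2–3]; [DS, §6.3]). A *slit domain* is what remains of $\Omega_n$ after an initial segment of $\gamma$ has been explored. The interfaces converge to $\mathrm{SLE}_{16/3}$ if the following two conditions hold.

- **(A)** Uniformly over slit domains, an annulus of large enough modulus whose inner circle meets the boundary has an unforced crossing with probability less than $1/2$. A crossing by $\gamma$ is *unforced* if it lies in a component of the annulus within the domain that does not separate the marked points.
- **(B)** Whenever slit domains $D_n$ converge in the Carathéodory sense to a marked domain $D\subset\Omega$, their rescaled observables converge locally uniformly to $\sqrt{\Phi'}$, up to sign. Here $\Phi$ maps $D$ conformally onto $\mathbb R\times(0,1)$, sending the free arc to the bottom side and the wired arc to the top.

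The weights enter this deduction only through the domain Markov property and finite energy. The criterion is applied to inhomogeneous weights in the same way in [M, Che, P].

Applying (b) on dyadic scales and using (Mon), we get the following bound for any annulus with radii $1\le r<R\le n$ in lattice units:
$$\phi^1_{\text{annulus},\,g_n}(\text{an open path crosses the annulus})\le C(r/R)^c.\tag{10}$$
The same holds for the dual model.

**Condition (A).** A component that does not separate the marked points touches only one arc. If $\gamma$ crosses a component touching only the free arc, then that component contains an open crossing. By (Mon), the configuration in the union of these components is dominated by the wired measure on the annulus, so (10) applies. Components touching only the wired arc are handled by duality. Inner radii much smaller than the mesh do not arise, since $\gamma$ stays a fixed fraction of a lattice step away from the boundary.

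**Condition (B).** By (a), the weights are eventually critical on each compact subset of $D$. We use the interior regularity theory for critical weights ([S]; [CS, Theorem 3.12]), which says the following. Where the weights are critical, $\delta_n^{-1/2}X$, multiplied by the usual normalizing constant, consists of the projections of an s-holomorphic function. If $H$ is uniformly bounded, these functions are locally uniformly bounded and equicontinuous. Each subsequential limit $f$ is holomorphic, and $H$ converges along that subsequence to $\mathcal H=\mathrm{Im}\int f^2\,dz$.

Since $0\le H\le1$, this applies, and $\mathcal H$ is a bounded harmonic function on $D$. It remains to find its boundary values.

Fix a prime end $\zeta$ in the interior of the free arc of $D$. By Beurling's estimate, the uniformizing maps of the $D_n$ send curves of small diameter to curves of small diameter, uniformly in $n$. So there is $\rho>0$ such that, for $z\in D$ close to $\zeta$ and then $n$ large, every curve in $D_n$ from $z$ to the wired arc has diameter at least $\rho$.

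Let $d=\mathrm{dist}(z,\partial D)$, and take $z$ so close to $\zeta$ that $d$ is much smaller than $\rho$. Let $v$ be a primal vertex nearest to $z$. Let $P$ be a shortest lattice path from $v$ to a vertex $v_0$ that lies on the wired arc or is adjacent to the free arc. For large $n$, the path $P$ has diameter $O(d)$. So $v_0$ is not on the wired arc, and some corner $c$ joins it to the free arc. By Lemma 7,
$$H(v)\le\tilde H(v)=\tilde H(v_0)=|\tilde X(c)|^2\le\tilde\phi(v_0\leftrightarrow\text{wired arc}).$$

A connection from $v_0$ to the wired arc crosses an annulus around $z$, disjoint from $P$, with radii of order $d$ and $\rho$. It does so in a part of the domain that touches only the free arc. By (Mon) and (10), $H(v)\le C(d/\rho)^c$.

Thus $\mathcal H(z)\to0$ as $z\to\zeta$. By duality, $\mathcal H\to1$ on the interior of the wired arc. Hence $\mathcal H=\mathrm{Im}\,\Phi$ and $f^2=\Phi'$. This proves (B), and with it Proposition 6 and Theorem 2. ∎
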